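\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cha}{\overline{\mathfrak a^+}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tv}{\widetilde v}
\newcommand{\thh}{\widetilde h}
\newcommand{\tM}{\widetilde M}
\newcommand{\hu}{\widehat u_0}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Optimal data and exact rates for the heat equation]{Optimal initial data and exact rates for the heat equation on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
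Anker, Papageorgiou and Zhang proved two long-time convergence theorems on a symmetric space $G/K$ of noncompact type: one for the Laplace--Beltrami operator and bi-$K$-invariant data, and one for the distinguished Laplacian and compactly supported data. They asked for the right class of data in the second. In the first part of this paper we prove $L^1$ convergence with respect to any positive joint eigenfunction, for all integrable data, which covers both operators. Under a first moment condition the error is of order $t^{-1/2}$, and we compute the exact constant for both operators. In the second part we find the $L^p$ profile of the distinguished heat flow for all $1<p\le\infty$, with necessary and sufficient conditions on nonnegative data. The rank is arbitrary throughout.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\mathbb R^n$, an integrable solution of the heat equation approaches its mass times the Gaussian. V\'azquez \cite{Vaz} showed that on real hyperbolic spaces this holds for radial data, and that it can fail for other data. Anker, Papageorgiou and Zhang \cite{APZ} treated all Riemannian symmetric spaces $\X=G/K$ of noncompact type, and two Laplacians. We first recall their results; the notation is explained in Section~\ref{S2}.

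Let $h_t$ be the heat kernel of the Laplace--Beltrami operator $\Delta$, and let $u(t)=u_0*h_t$. Identify $\X$ with the solvable group $S=N\exp\fa$. The distinguished Laplacian is
\[
\widetilde\Delta=e^{-\ip\rho A}\circ(\Delta+|\rho|^2)\circ e^{\ip\rho A}.
\]
Its heat kernel is $\thh_t=e^{-\ip\rho A}e^{|\rho|^2t}h_t$, and we write $\tv(t)=e^{t\widetilde\Delta}\tv_0$. The spaces $L^p(S)$ refer to the right Haar measure $d_rx$. Let $\ell$ be the rank, $d$ the number of positive reduced roots, and $\widetilde\varphi_0=e^{-\ip\rho A}\varphi_0$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.6]{APZ}}]\label{APZ}
\textup{(a)} If $u_0\in L^1(\X)$ is bi-$K$-invariant and has mass $M$, then
\begin{equation}\label{old1}
\|u(t)-Mh_t\|_{L^1(\X)}\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
The invariance assumption cannot be dropped.

\textup{(b)} If $\tv_0\in C_c(S)$ and $\tM=(\tv_0*\widetilde\varphi_0)/\widetilde\varphi_0$, then
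\begin{align}
\|\tv(t)-\tM\thh_t\|_{L^1(S)}&\longrightarrow0,\label{old2}\\
t^{\frac{\ell+d}2}\|\tv(t)-\tM\thh_t\|_{L^\infty(S)}&\longrightarrow0.\label{old3}
\end{align}
\end{theorem}

Naik, Ray and Sarkar \cite{NRS} found the $L^p$ version of (a). Papageorgiou \cite{Pap24} treated non-invariant data in exponentially weighted $L^1$ spaces by means of a mass function. On real hyperbolic spaces, Ca\~nizo, G\'arriz and Mar\'in \cite{CGM} treated nonnegative integrable data, and obtained the rate $t^{-1/2}$ under entropy and moment conditions. Part (b) is extended to two larger classes in \cite[\S4.4]{APZ}, and \cite[Remark 1.8]{APZ} asks for the right function space. The same question is raised for the infinite Brownian loop in \cite{Pap23}.

Our first result treats all these $L^1$ problems together. Let $B=K/\mathbb M$ be the Furstenberg boundary. Fix $\lambda\in\cha$ and a probability measure $\omega$ on $B$, and set
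\[
e_{\lambda,b}(x)=e^{\ip{\rho+\lambda}{A(x,b)}},\qquad
\psi=\int_Be_{\lambda,b}\,d\omega(b),\qquad
\|f\|_{\psi,t}=e^{t(|\rho|^2-|\lambda|^2)}\int_\X|f|\,\psi\,dx .
\]
Then $\|h_t\|_{\psi,t}=1$. By results of Furstenberg and Karpelevi\v c (see \cite{GJT}), every positive joint eigenfunction of the invariant differential operators is a multiple of such a $\psi$. For a complex Radon measure $u_0$ with $\int\psi\,d|u_0|<\infty$, put
\[
\hu(b)=\int_\X e_{\lambda,b}\,du_0,\qquad
M_\psi(x)=\frac1{\psi(x)}\int_B\hu(b)\,e_{\lambda,b}(x)\,d\omega(b).
\]

\begin{theorem}\label{A}
There is a constant $C=C(\X,\lambda)$ such that, whenever $\int\psi\,d|u_0|<\infty$ and $t\ge1$,
\begin{equation}\label{A1}
\|u(t)-M_\psi h_t\|_{\psi,t}\le C\int_\X\min\Big\{1,\frac{1+|y|}{\sqrt t}\Big\}\,\psi(y)\,d|u_0|(y).
\end{equation}
In particular the left side tends to $0$. Moreover, for every $z\in\mathbb C$,
\begin{equation}\label{A2}
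\|u(t)-zh_t\|_{\psi,t}\longrightarrow\int_B|\hu-z|\,d\omega .
\end{equation}
\end{theorem}

\begin{remark}\label{cases}
Three cases are of particular interest.
\begin{itemize}
\item For $\lambda=\rho$ and $\omega=db$ we have $\psi=1$. Thus \eqref{old1} holds if and only if $\hu$ is constant almost everywhere. This contains Theorem~\ref{APZ}(a).
\item For $\lambda=0$ and $\omega$ the Dirac mass at $b_0=e\mathbb M$, we obtain
\begin{equation}\label{const}
\|\tv(t)-M\thh_t\|_{L^1(S)}\longrightarrow0,\qquad M=\int_S\tv_0\,d_rx,
\end{equation}
for \emph{every} $\tv_0\in L^1(S)$, and for every finite measure. The mass is an ordinary constant.
\item For $\lambda=0$ and $\omega=db$ we have $\psi=\varphi_0$. The $L^1$ theorem of \cite{Pap23} therefore holds for all integrable data.
\end{itemize}
Convergence without a rate is also accessible from the minimality of $e_{\lambda,b}$ and the $0$--$2$ law \cite{Der,Kai}. Our proof instead refines the analysis of heat kernel quotients in \cite{APZ,Pap24}.
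\end{remark}

The order $t^{-1/2}$ is exact. Let $\Sigma_\lambda^+$ be the set of positive reduced roots orthogonal to $\lambda$, and $\Pi_\lambda$ the set of simple roots among them. Put $\bm\pi_\lambda(H)=\prod_{\alpha\in\Sigma^+_\lambda}\ip\alpha H$. Let $Z$ be a random vector with density proportional to $\bm\pi_\lambda(Z)^2e^{-|Z|^2/4}$ on the cone where all roots in $\Sigma_\lambda^+$ are positive. Define
\[
\zeta=\tfrac12Z-\nabla\log\bm\pi_\lambda(Z),\qquad
\tfrac14\E Z=\sum_{\alpha\in\Pi_\lambda}\kappa_\alpha\alpha,\qquad
\mathbf m(b)=\int_\X A(y,b)\,e_{\lambda,b}(y)\,du_0(y).
\]
By \eqref{EZ} below, the numbers $\kappa_\alpha$ are well defined and positive. For $\alpha\in\Pi_\lambda$, Lemma~\ref{sigma} provides an explicit measure $\sigma_\alpha$ on the Bruhat cell $N_\alpha s_\alpha b_0$, which is a sphere punctured at $b_0$.

\begin{theorem}\label{B}
Assume that $\int(1+|y|)\,\psi\,d|u_0|<\infty$.

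\textup{(i)} If $\lambda\in\cha$ is arbitrary and $\omega$ is the Dirac mass at $b_0$, then
\[
\lim_{t\to\infty}\sqrt t\,\|u(t)-M_\psi h_t\|_{\psi,t}
=\E\,|\ip\zeta{\mathbf m(b_0)}|+\sum_{\alpha\in\Pi_\lambda}\kappa_\alpha\int|\hu-\hu(b_0)|\,d\sigma_\alpha .
\]

\textup{(ii)} If $\lambda\in\fa^+$ and $\omega$ is arbitrary, the limit equals $\int_B\E\,|\ip\zeta{\mathbf m(b)}|\,d\omega(b)$. For real data this is $\pi^{-1/2}\int_B|\mathbf m|\,d\omega$.
\end{theorem}

\begin{remark}
Part (ii) applies to \eqref{old1}, where \cite{APZ} gives $O(t^{-1/2+\varepsilon})$ for compactly supported data. Part (i) applies to \eqref{const}. The sum over $\Pi_\lambda$ comes from a region of mass about $t^{-1/2}$ on which the relative error does not tend to zero. For example, take $\mathbb H^3(\mathbb R)$ with curvature $-1$ and a unit mass at $\exp Y$, $Y\in\fa$. The two terms are $(4e^{-1/2}-1)|Y|/\sqrt\pi$ and $|Y|/\sqrt\pi$, so the norm in \eqref{const} is asymptotic to $4|Y|/\sqrt{\pi et}$.
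\end{remark}

The second part of the paper concerns $\widetilde\Delta$ in $L^p(S)$. We allow $\tv_0$ to be a Radon measure, and identify a function with the measure $\tv_0\,d_rx$. Let $w_0$ be the longest element of the Weyl group. For $y\in S$ and $n\in N$, set
\[
P(y)=e^{\ip\rho{A(y,w_0b_0)-A(y)}},\qquad Q(n)=P(n^{-1}),\qquad
F(n)=F[\tv_0](n)=\int_SP(n^{-1}y)\,d\tv_0(y).
\]
In the upper half-space $\mathbb R^m\times(0,\infty)$ one has $P(z,a)=(a^2+|z|^2)^{-m/2}$. For $1<p\le\infty$, let $\mathcal X_p$ be the space of all $\tv_0$ with $F[|\tv_0|]\in L^p(N)$. When $p=\infty$ we also require
\begin{equation}\label{kato}
\lim_{R\to\infty}\ \sup_{n\in N}\int_{|n^{-1}y|>R}P(n^{-1}y)\,d|\tv_0|(y)=0 .
\end{equation}
Finally, with $\bm\pi=\bm\pi_0$ and the constant $\beta(0)>0$ of Lemma~\ref{Psi}, define on $N\times\fa$
\[
V_t(n,Y)=t^{\frac{\ell+d}2}\,\tv\big(t,n\exp(-\sqrt t\,Y)\big),\qquad
g(Y)=\beta(0)\,\bm\pi(Y)\,e^{-|Y|^2/4}\,\one_{\fa^+}(Y).
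\]

\begin{theorem}\label{C}
Let $1<p\le\infty$. If $\tv_0\in\mathcal X_p$, then $V_t\to F\otimes g$ in $L^p(N\times\fa)$. In particular
\begin{equation}\label{normh}
\|\thh_t\|_{L^p(S)}\sim\|Q\|_p\,\|g\|_p\;t^{-\frac d2-\frac\ell{2p'}} .
\end{equation}
Conversely, let $\tv_0\ge0$. If $V_t$ converges in $L^p(N\times\fa)$, then $\tv_0\in\mathcal X_p$. If $F\notin L^p(N)$, then $\|\tv(t)\|_p/\|\thh_t\|_p\to\infty$.
\end{theorem}

Our last result addresses the question of \cite{APZ} for their own mass function $\tM$.

\begin{theorem}\label{D}
Let $\tv_0\ge0$ have finite total mass $M$.

\textup{(i)} The convergence \eqref{old2} holds if and only if
\begin{equation}\label{leb}
\lim_{R\to\infty}R^{-d}\int_{|n|\le R}|F-MQ|\,dn=0 .
\end{equation}

\textup{(ii)} Assume \eqref{leb}. Then $F\in C_0(N)$ if and only if \eqref{old3} holds and $V_t$ converges uniformly.

\textup{(iii)} Let $1<p<\infty$. Then $F\in L^p(N)$ if and only if
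\[
\|\tv(t)\|_p=O(\|\thh_t\|_p)\qquad\text{and}\qquad\|\tv(t)-\tM\thh_t\|_p=o(\|\thh_t\|_p).
\]
For complex data, each condition is sufficient when imposed on $|\tv_0|$.
\end{theorem}

\begin{remark}
Both classes of \cite[\S4.4]{APZ} satisfy all these conditions, while some data in $L^1(S)$ satisfy none; see Remark~\ref{last}. For $1<p<\infty$, \cite{APZ} gives the error $o(t^{-(\ell+d)/2p'})$. By \eqref{normh} the kernel $\thh_t$ itself obeys that bound, so (iii) is stronger even for data in $C_c(S)$. Our necessity statements concern nonnegative data, and in (ii) we characterize \eqref{old3} only together with the existence of a limit profile.
\end{remark}

Section~\ref{S2} collects preliminaries. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{S3}, and Theorems~\ref{C} and~\ref{D} in Section~\ref{S4}. We write $f_1\lesssim f_2$ for $f_1\le Cf_2$, and $f_1\asymp f_2$ for a two-sided bound. Constants may depend on $\X$, $\lambda$ and $p$.

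\section{Preliminaries}\label{S2}

General references for this section are \cite{Hel78,Hel94,Hel00,GV}.

\subsection{Symmetric spaces and their boundary}
Let $G$ be a connected noncompact semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $o=eK$. Fix a Cartan subspace $\fa$, identified with its dual, and a positive chamber $\fa^+$. As usual, $\Sigma^+$ and $\Sigma_r^+$ are the positive and positive reduced roots, $m_\alpha$ the multiplicities, and $\rho=\frac12\sum_{\Sigma^+}m_\alpha\alpha$. We write $W$ for the Weyl group, $s_\alpha$ for the reflections, and $\mathbb M$ for the centralizer of $\fa$ in $K$. Put
\[
\nu=\ell+2d,\qquad \mu(H)=\min_{\alpha\in\Sigma^+}\ip\alpha H .
\]

Let $A(x)$ and $x^+$ be the middle components in $G=N(\exp\fa)K$ and $G=K(\exp\cha)K$, and let $|x|=|x^+|$. In polar coordinates $x=k(\exp H)o$, the measure $dx$ is a multiple of $\delta(H)\,dH\,dk$, where $\delta(H)=\prod_{\Sigma^+}\sinh^{m_\alpha}\ip\alpha H$. The normalization of $dx$ affects only constants and is fixed in Section~\ref{S4}.

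The group $G$ acts on $B=K/\mathbb M$, and $S$ fixes $b_0$. We write $|b|$ for the distance from $b$ to $b_0$ in a $K$-invariant Riemannian metric. The function $A(x,k\mathbb M)=A(k^{-1}x)$ satisfies
\begin{equation}\label{cocycle}
A(\gamma x,\gamma b)=A(x,b)+A(\gamma o,\gamma b),\qquad\gamma\in G.
\end{equation}
We have $|(\gamma x)^+-x^+|\le|\gamma|$. Also $|A(x)|\le|x|$, with equality only on $(\exp\fa)o$. Kostant's convexity theorem gives
\begin{equation}\label{kostant}
\ip\eta{A(x,b)}\le\ip\eta{x^+},\qquad\eta\in\cha .
\end{equation}
The next lemma quantifies an argument of \cite[Lemma 3.8]{APZ}.

\begin{lemma}\label{cartan}
Let $x=k(\exp H)o$ and $b=k\mathbb M$. If $r\ge1$, $|y|\le r$ and $\mu(H)\ge Cr$ with $C$ large enough, then
\[
(y^{-1}x)^+=H-A(y,b)+O(e^{-\mu(H)/2}).
\]
\end{lemma}

\begin{proof}
Write $k^{-1}y=n(\exp A)o$ with $A=A(y,b)$. Then $|n|\le2r$, so $\|\log n\|\lesssim e^{C'r}$. The vector $(y^{-1}x)^+$ is the Cartan component of $\exp(H-A)\,n'$, where $n'=\exp(-H)n^{-1}\exp H$. Now $H-A\in\fa^+$ and $|n'|\lesssim\|\log n'\|\lesssim e^{C'r-\mu(H)}$.
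\end{proof}

\subsection{Positive eigenfunctions}
Fix $\lambda\in\cha$. Let $\Phi_\lambda=\int_Be_{\lambda,b}\,db$ be the corresponding positive spherical function, so that $\Phi_0=\varphi_0$. By \cite[\S3]{NPP},
\begin{equation}\label{Phi}
\Phi_\lambda(\exp H)\asymp\Big\{\prod_{\alpha\in\Sigma_\lambda^+}(1+\ip\alpha H)\Big\}e^{\ip{\lambda-\rho}H},
\qquad
\Phi_\lambda(\exp H)\sim c_\lambda\,\bm\pi_\lambda(H)\,e^{\ip{\lambda-\rho}H},
\end{equation}
with $c_\lambda>0$. The first relation holds on $\cha$. The second holds as $\mu(H)\to\infty$ with $|H|\lesssim\mu(H)^2$.

We also use Helgason's theorem that the Poisson transform is injective for $\lambda\in\cha$ \cite{Hel94}: \emph{a distribution on $B$ which annihilates all the functions $b\mapsto e_{\lambda,b}(y)$, $y\in\X$, is zero.} The case of distributions reduces to that of functions by convolution on $K$.

\subsection{The heat kernel}
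Put $h_t^\circ=e^{|\rho|^2t}h_t$. Then
\begin{equation}\label{mean}
\int_\X h_t^\circ(y^{-1}x)\,e_{\lambda,b}(x)\,dx=e^{t|\lambda|^2}e_{\lambda,b}(y).
\end{equation}
For $t\ge1$ and $H\in\cha$, the estimate of \cite{AJ,AO} reads
\begin{equation}\label{heat}
h_t^\circ(\exp H)\asymp t^{-\frac\nu2}\Big\{\prod_{\alpha\in\Sigma_r^+}\Big(1+\frac{\ip\alpha H}t\Big)^{\frac{m_\alpha+m_{2\alpha}}2-1}\Big\}\varphi_0(\exp H)\,e^{-\frac{|H|^2}{4t}} .
\end{equation}
We need the asymptotics of \cite{AJ} together with one derivative.

\begin{lemma}\label{Psi}
Write $h_t^\circ(\exp H)=t^{-\nu/2}\bm\pi(H)\,e^{-\ip\rho H-|H|^2/4t}\,\Psi_t(H)$. There is a positive continuous function $\beta$ on $\cha$ such that, for $t\ge1$, $\mu(H)\ge1$ and $|H|\lesssim t$,
\[
\Psi_t(H)=\beta\big(\tfrac H{2t}\big)+O\big(\mu(H)^{-1}+t^{-1/2}\big),\qquad
|\nabla\log\Psi_t(H)|\lesssim\mu(H)^{-2}+t^{-1}.
\]
\end{lemma}

\begin{proof}
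Insert the Harish-Chandra expansion into the inversion formula, integrate by parts and shift the contour. This computation is carried out in \cite[pp.~1054--1056]{AJ} and in the proof of \cite[Proposition 4.3]{APZ}. It gives
\[
\Psi_t(H)=C\sum_q\sum_{\Sigma'\subset\Sigma_r^+}\frac{e^{-\ip qH}}{\prod_{\alpha\in\Sigma'}\ip\alpha H}
\int_\fa e^{-|\eta|^2}\Big\{\prod_{\alpha\in\Sigma'}(-i\partial_\alpha)\,f_q\Big\}\Big(\frac\eta{\sqrt t}+i\frac H{2t}\Big)\,d\eta .
\]
Here $q$ runs over twice the positive root lattice and $f_q(\eta)=\gamma_q(\eta)/\mathbf b(-\eta)$, where $\gamma_q$ are the Harish-Chandra coefficients and $\mathbf b(\eta)=\bm\pi(i\eta)\mathbf c(\eta)$. Each derivative of $f_q$ has polynomial growth in $(q,\eta)$ on $\fa+i\cha$, and $f_0>0$ on $i\cha$; see \cite[\S2.2]{AJ}.

Hence the integrals are $O((1+|q|)^L)$ for some $L$, and their gradients in $H$ are $O((1+|q|)^L/t)$. If $(q,\Sigma')\ne(0,\emptyset)$, the factor in front of the integral is $O(e^{-c|q|}\mu(H)^{-1})$ and its gradient is $O(e^{-c|q|}\mu(H)^{-2})$. This proves the first claim, with $\beta(H)=C\pi^{\ell/2}f_0(iH)$, and the required bound for $\nabla\Psi_t$. Finally $\Psi_t\asymp1$ by \eqref{Phi} and \eqref{heat}.
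\end{proof}

\section{Asymptotic convergence associated with a positive eigenfunction}\label{S3}

Fix $\lambda\in\cha$ and let $t\ge1$. By \eqref{mean},
\[
d\PP_y(x)=e^{-t|\lambda|^2}\,h_t^\circ(y^{-1}x)\,\frac{e_{\lambda,b_0}(x)}{e_{\lambda,b_0}(y)}\,dx
\]
is a probability measure on $\X$; we omit $t$ from the notation. For $s\in S$, the measure $\PP_{sy}$ is the image of $\PP_y$ under $s$. We write $\PP=\PP_o$ and denote expectation by $\E$. The polar coordinates $H$ and $b=k\mathbb M$ of $x=k(\exp H)o$ are regarded as random variables. Put
\[
\varepsilon=\Big|\frac H{2t}-\lambda\Big|+\frac1{1+\mu(H)}+\frac1{\sqrt t},\qquad
\xi=\frac H{2t}-\lambda-\nabla\log\bm\pi(H).
\]

\subsection{Heat kernel quotients in the critical region}
For $\lambda=0$, the limit law in the next lemma goes back to \cite{ABJ}.

\begin{lemma}\label{radial}
We have $\E\,\varepsilon^2\lesssim1/t$. The density of $Z_t=(H-2t\lambda)/\sqrt t$ converges in $L^1(\fa)$ to that of $Z$.
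\end{lemma}

\begin{proof}
The density of $H$ is a fixed multiple of $e^{-t|\lambda|^2}h_t^\circ(\exp H)\Phi_\lambda(\exp H)\delta(H)$. By \eqref{Phi} and \eqref{heat}, the density of $Z_t$ at a point $Y$ with $H=2t\lambda+\sqrt t\,Y\in\cha$ is at most
\[
C(1+|Y|)^Le^{-|Y|^2/4}\prod_{\alpha\in\Sigma_\lambda^+}\frac{(1+\ip\alpha H)^2}t
\prod_{\alpha\in\Sigma_r^+\smallsetminus\Sigma_\lambda^+}\frac{1+\ip\alpha H}t .
\]
Each factor in the products is $O((1+|Y|)^2)$, so $\E|Z_t|^2\lesssim1$. For $\alpha\in\Sigma_\lambda^+$, the same bound gives $\E(1+\ip\alpha H)^{-2}\lesssim1/t$. For the other roots, either $\ip\alpha H\ge t\ip\alpha\lambda$ or $|Y|\gtrsim\sqrt t$, so that $(1+\ip\alpha H)^{-1}\lesssim(1+|Y|)/\sqrt t$. The first claim follows.

By \eqref{Phi} and Lemma~\ref{Psi}, the density of $Z_t$ converges almost everywhere to a multiple of the density of $Z$. Dominated convergence gives the second claim.
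\end{proof}

The density of $Z$ vanishes on the boundary of its cone, so its gradient has integral zero. Hence
\begin{equation}\label{EZ}
\E\,\zeta=\tfrac14\E Z=\E\,\nabla\log\bm\pi_\lambda(Z)=\sum_{\alpha\in\Sigma_\lambda^+}\E\big[\ip\alpha Z^{-1}\big]\,\alpha .
\end{equation}

For $r\ge1$, define the critical region $\Omega_r=\{x:r\varepsilon\le c\}$, where $c>0$ is a small constant.

\begin{lemma}\label{quot}
Let $r\ge1$ and $|y|\le r$. Then $\PP_y(\X\smallsetminus\Omega_r)\lesssim r^2/t$. On $\Omega_r$ we have $|\xi|\lesssim\varepsilon$ and
\begin{equation}\label{quot1}
\frac{h_t(y^{-1}x)}{h_t(x)}=e_{\lambda,b}(y)\,\big\{1+\ip\xi{A(y,b)}+O(r^2\varepsilon^2)\big\}.
\end{equation}
The constants do not depend on $r$.
\end{lemma}

\begin{proof}
Write $y=so$ with $s\in S$. Since $|(sx)^+-x^+|\le r$, we have $\varepsilon(sx)\le2\varepsilon(x)$ whenever $r\varepsilon(x)\le c$. Thus $\PP_y(\X\smallsetminus\Omega_r)\le\PP(r\varepsilon>c/2)\lesssim r^2/t$ by Lemma~\ref{radial}.

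On $\Omega_r$ we have $\mu(H)\ge r/c-1$, $r\le c\sqrt t$ and $|H|\lesssim t$. In particular $|\xi|\lesssim\varepsilon$. By Lemma~\ref{Psi}, the gradient of $\log(h_t\circ\exp)$ equals $-(\rho+\lambda+\xi)+O(r\varepsilon^2)$ on the ball of radius $r$ about $H$. By Lemma~\ref{cartan}, $(y^{-1}x)^+-H=-A(y,b)+O(\varepsilon^2)$. So the logarithm of the quotient is $\ip{\rho+\lambda+\xi}{A(y,b)}+O(r^2\varepsilon^2)$. This gives \eqref{quot1}, as $r\varepsilon\le c$.
\end{proof}

\subsection{Concentration of the angular variable}
The following estimate is the key step. We deduce it from the fact that each $\PP_y$ has mass one, by letting $y$ tend to $b_0$.

\begin{proposition}\label{angle}
For every $\theta>0$ we have $\E\,|b|^\theta\le C_\theta\,t^{-1/2}$.
\end{proposition}

\begin{proof}
Let $a=\exp\rho$. For $j\ge1$ put $y_j=a^jo$ and $D_j(b)=\ip\rho{j\rho-A(y_j,b)}$. By \eqref{kostant},
\[
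D_j\ge0\qquad\text{and}\qquad e_{\lambda,b}(y_j)\le e^{-D_j(b)}e_{\lambda,b_0}(y_j).
\]
Apply Lemma~\ref{quot} with $r\asymp j$. We get
\[
1=\PP_{y_j}(\X\smallsetminus\Omega_r)+\PP_{y_j}(\Omega_r)\le\frac{Cj^2}t+\E\,e^{-D_j(b)}+Cj\,\E\,\varepsilon .
\]
Therefore
\begin{equation}\label{deficit}
\E\big[1-e^{-D_j(b)}\big]\lesssim j^2\,t^{-1/2}.
\end{equation}

The continuous function $D_1$ vanishes only at $b_0$. Indeed, $D_1(k\mathbb M)=0$ forces $A(k^{-1}ao)=\rho$. Then $k^{-1}ao=ao$, so $k\in\mathbb M$.

Let $U$ be the neighborhood of $b_0$ formed by the points $(\exp X)b_0$, where $X$ lies in the sum of the negative root spaces and $\|X\|<1$. Put $c_0=\min_{B\smallsetminus U}D_1>0$. By \eqref{cocycle}, $D_j(b)=\sum_{i=0}^{j-1}D_1(a^{-i}b)$. So $D_j(b)<c_0$ implies $b\in a^{j-1}U$, and hence $|b|\le Ce^{-j\mu(\rho)}$. Now \eqref{deficit} gives
\[
\PP\big(|b|>Ce^{-j\mu(\rho)}\big)\lesssim j^2\,t^{-1/2}.
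\]
We may enlarge $C$ so that this event is empty for $j=1$. Multiplying by $e^{-\theta j\mu(\rho)}$ and summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $|y|\le1$, the functions $b\mapsto e_{\lambda,b}(y)$ are uniformly Lipschitz. Lemma~\ref{quot} with $r=1$ thus bounds the total variation:
\[
\|\PP_y-\PP_o\|\lesssim t^{-1}+\E\,\varepsilon+\E\,|b|\lesssim t^{-1/2}.
\]
Since $S$ acts transitively by isometries, the same holds for any two points at distance at most $1$. Subdividing a geodesic, we obtain $\|\PP_y-\PP_o\|\lesssim\min\{1,(1+|y|)/\sqrt t\}$ for all $y$.

Integrate this against $e_{\lambda,b_0}\,d|u_0|$. After a rotation by $K$ we obtain, for $\omega$-almost every $b'\in B$,
\begin{equation}\label{minimal}
\|u(t)-\hu(b')h_t\|_{e_{\lambda,b'},t}\le C\int_\X\min\Big\{1,\frac{1+|y|}{\sqrt t}\Big\}\,e_{\lambda,b'}(y)\,d|u_0|(y).
\end{equation}
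By definition, $(u-M_\psi h_t)\,\psi=\int_B(u-\hu(b')h_t)\,e_{\lambda,b'}\,d\omega(b')$. So \eqref{A1} follows by integrating \eqref{minimal} against $\omega$.

Finally, $\|u(t)-zh_t\|_{\psi,t}=\int_B\|u(t)-zh_t\|_{e_{\lambda,b'},t}\,d\omega(b')$. By \eqref{minimal}, this differs from $\int|\hu-z|\,d\omega$ by at most the right side of \eqref{A1}. This proves \eqref{A2}.
\end{proof}

\subsection{The exact rate}
Let $\alpha\in\Pi_\lambda$ and $N_\alpha=\exp(\mathfrak g_\alpha+\mathfrak g_{2\alpha})$. Put $P_\alpha=e_{\lambda,s_\alpha b_0}/e_{\lambda,b_0}$, and define a measure $\sigma_\alpha$ on $B$ by
\[
\int f\,d\sigma_\alpha=\int_{N_\alpha}f(ns_\alpha b_0)\,P_\alpha(n^{-1}o)\,dn .
\]

\begin{lemma}\label{sigma}
We have $\int|b|\,d\sigma_\alpha<\infty$. For a unique normalization of the Haar measure on $N_\alpha$, which we adopt,
\begin{equation}\label{sigma1}
\int\big(e_{\lambda,b}(y)-e_{\lambda,b_0}(y)\big)\,d\sigma_\alpha(b)=-\ip\alpha{A(y)}\,e_{\lambda,b_0}(y),\qquad y\in\X .
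\end{equation}
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be a homogeneous norm on $N_\alpha$. The homogeneous dimension is $m_\alpha+2m_{2\alpha}$. The rank one formulas \cite[Ch.~IX, \S3]{Hel78} give
\[
P_\alpha(n^{-1}o)\asymp(1+\|n\|)^{-m_\alpha-2m_{2\alpha}},\qquad|ns_\alpha b_0|\lesssim(1+\|n\|)^{-1}.
\]
The first claim follows.

For $b=ns_\alpha b_0$, \eqref{cocycle} gives $P_\alpha(n^{-1}y)=P_\alpha(n^{-1}o)\,e_{\lambda,b}(y)/e_{\lambda,b_0}(y)$. Hence
\[
I(y,y')=\int_{N_\alpha}\big\{P_\alpha(n^{-1}y)-P_\alpha(n^{-1}y')\big\}\,dn
\]
converges absolutely, and the left side of \eqref{sigma1} is $e_{\lambda,b_0}(y)\,I(y,o)$.

The function $P_\alpha$ is invariant under the normal subgroup $N\cap s_\alpha Ns_\alpha^{-1}$ of $S$. Since $s_\alpha\lambda=\lambda$, it also satisfies
\[
P_\alpha((\exp Y)y)=e^{-(m_\alpha+2m_{2\alpha})\ip\alpha Y}P_\alpha(y),\qquad Y\in\fa.
\]
This factor cancels the Jacobian of conjugation by $\exp Y$ on $N_\alpha$. Together with the invariance of $dn$, this shows that $I(sy,sy')=I(y,y')$ for all $s\in S$.

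So $s\mapsto I(so,o)$ is a continuous homomorphism from $S$ to $\mathbb R$. It vanishes on $N=[S,S]$. It also vanishes on $\exp(\alpha^\perp)$, which commutes with $N_\alpha$. It is negative at $\exp\rho$, since $D_1>0$ off $b_0$. Hence it is a negative multiple of $\ip\alpha{A(s)}$.
\end{proof}

Suppose for the moment that $u_0$ is supported in $\{|y|\le r\}$, with $r$ fixed. Put
\[
X_1=\hu(b)-\hu(b_0),\qquad X_2=\one_{\Omega_r}\ip\xi{\mathbf m(b_0)} .
\]
Integrate \eqref{quot1} against $u_0$, and use the first claim of Lemma~\ref{quot} outside $\Omega_r$. Since $\mathbf m$ is smooth, we get
\begin{equation}\label{expansion}
\E\,\Big|\frac{u(t,x)}{h_t(x)}-\hu(b_0)-X_1-X_2\Big|\lesssim\frac1t+\E\big[\varepsilon^2+\varepsilon|b|\big]\lesssim t^{-3/4}.
\end{equation}
The last step uses the Cauchy--Schwarz inequality and Proposition~\ref{angle}. By Lemma~\ref{radial}, $\sqrt t\,\one_{\Omega_r}\xi$ is bounded in $L^2$ and converges in law to $\zeta$. Therefore
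\begin{equation}\label{bulk}
\sqrt t\,\E X_2\longrightarrow\ip{\E\zeta}{\mathbf m(b_0)},\qquad
\sqrt t\,\E|X_2|\longrightarrow\E\,|\ip\zeta{\mathbf m(b_0)}| .
\end{equation}

\begin{proposition}\label{layer}
If $f$ is Lipschitz on $B$ and $f(b_0)=0$, then
\[
\sqrt t\,\E f(b)\longrightarrow\sum_{\alpha\in\Pi_\lambda}\kappa_\alpha\int f\,d\sigma_\alpha .
\]
\end{proposition}

\begin{proof}
First let $f(b)=e_{\lambda,b}(y)-e_{\lambda,b_0}(y)$, and take for $u_0$ the Dirac mass at $y$. By \eqref{mean}, $\E[u/h_t]=\hu(b_0)$. So \eqref{expansion} and \eqref{bulk} give
\[
\sqrt t\,\E f(b)\longrightarrow-\ip{\E\zeta}{A(y)}\,e_{\lambda,b_0}(y).
\]
By \eqref{EZ} and \eqref{sigma1}, this is the claimed limit.

Now let $\tau_t$ be the law of $b$ multiplied by $\sqrt t\,|b|^{1/2}$. These measures have bounded mass by Proposition~\ref{angle}. Let $\tau$ be a weak limit along a sequence $t\to\infty$, and let $\sigma=|b|^{-1/2}\tau$ on $B\smallsetminus\{b_0\}$. For $f$ as in the statement, $f/|b|^{1/2}$ is continuous and vanishes at $b_0$. Hence $\sqrt t\,\E f(b)\to\int f\,d\sigma$ along the sequence.

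By the first step, the distribution
\[
\phi\longmapsto\int\big(\phi-\phi(b_0)\big)\,d\Big(\sigma-\sum\kappa_\alpha\sigma_\alpha\Big)
\]
annihilates every function $b\mapsto e_{\lambda,b}(y)$. It is zero by the injectivity of the Poisson transform. Thus $\sigma=\sum\kappa_\alpha\sigma_\alpha$ on $B\smallsetminus\{b_0\}$, whatever the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume first that $u_0$ has compact support. We have
\[
0\le|X_1|+|X_2|-|X_1+X_2|\le2|X_1X_2|^{1/2}.
\]
By H\"older's inequality and Proposition~\ref{angle},
\[
\E|X_1X_2|^{1/2}\le\big(\E|X_1|^{2/3}\big)^{3/4}\big(\E|X_2|^2\big)^{1/4}\lesssim t^{-5/8}.
\]
So (i) follows from \eqref{expansion}, \eqref{bulk} and Proposition~\ref{layer} applied to $f=|\hu-\hu(b_0)|$.

In case (ii) the set $\Pi_\lambda$ is empty, so $\E|b|=o(t^{-1/2})$. Let $\hu^{\,*}(x)$ be the value of $\hu$ at the polar direction of $x$. Then $|M_\psi-\hu^{\,*}|\,\psi\le\int|\hu(b')-\hu^{\,*}|\,e_{\lambda,b'}\,d\omega(b')$. Consequently
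\[
\int_B\|(M_\psi-\hu(b'))h_t\|_{e_{\lambda,b'},t}\,d\omega(b')
\le2\int_B\|(\hu^{\,*}-\hu(b'))h_t\|_{e_{\lambda,b'},t}\,d\omega(b')\lesssim\E|b| .
\]
Up to $o(t^{-1/2})$, the norm $\|u(t)-M_\psi h_t\|_{\psi,t}$ is therefore the $\omega$-integral of the left side of \eqref{minimal}. Now (ii) follows from (i), rotation and dominated convergence. For real data, $\ip\zeta{\mathbf m}$ is a centered Gaussian of variance $|\mathbf m|^2/2$, which gives the last formula.

It remains to remove the support condition. By \eqref{A1}, the seminorms $\sqrt t\,\|u(t)-M_\psi h_t\|_{\psi,t}$ are uniformly dominated by $\int(1+|y|)\psi\,d|u_0|$. The claimed limit is also a seminorm in $u_0$. It obeys the same bound for Dirac masses, by what we have proved, and hence for all $u_0$ by Fubini's theorem. We conclude by truncating $u_0$.
\end{proof}

\section{Asymptotic profiles associated with the distinguished Laplacian}\label{S4}

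In the coordinates $x=n\exp A$ we have $d_rx=dn\,dA$ and $dx=e^{-2\ip\rho A}d_rx$. The solution is
\begin{equation}\label{sol}
\tv(t,x)=\int_Se^{-\ip\rho{A(x)+A(y)}}\,h_t^\circ(y^{-1}x)\,d\tv_0(y).
\end{equation}
In other words, $\tv=e^{-\ip\rho A}e^{|\rho|^2t}u$ for the measure $u_0=e^{-\ip\rho A}\tv_0$. So \eqref{const} is indeed Theorem~\ref{A} for $\psi=e_{0,b_0}$. From now on $\lambda=0$.

\subsection{The boundary kernel}
By \eqref{cocycle}, for $b=nw_0b_0$,
\begin{equation}\label{P1}
P(n^{-1}y)=Q(n)\,e^{-\ip\rho{A(y)}}e_{0,b}(y),\qquad P((\exp A)y)=e^{-2\ip\rho A}P(y).
\end{equation}
In particular $F(n)=Q(n)\,\hu(nw_0b_0)$.

In Harish-Chandra's notation, $Q(n)=e^{-\rho(H(\bar n))}$ with $\bar n=w_0^{-1}nw_0$. We use the following classical facts \cite{GV,Hel00}. After normalizing $dn$, and $dx$ accordingly, we have $db=Q(n)^2dn$. Moreover,
\begin{equation}\label{Q}
e^{-|\rho||n|}\le Q(n)\le\min\{1,Ce^{-c|n|}\},\qquad\int_NQ^{1+s}\,dn\asymp s^{-d}\quad(0<s\le1).
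\end{equation}
The last relation follows from the Gindikin--Karpelevi\v c formula. The exponential decay holds because $Q^{-2}$ is the norm of the orbit map of a highest weight vector in $\bigwedge^{\dim N}\mathfrak g$, and this map is a closed polynomial embedding.

It follows that compactly supported data belong to every $\mathcal X_p$ and have $F\in C_0(N)$. It also follows that
\begin{equation}\label{Qball}
\int_{|n|\le R}Q\,dn\asymp R^d,\qquad R\ge\tfrac12 .
\end{equation}
For the upper bound, take $s=1/2R$ in \eqref{Q}. For the lower bound, take $s=L/R$ with $L$ a large constant and $R\ge L$. The part of $\int Q^{1+s}$ over $|n|>R$ is then at most $Ce^{-cL/2}\int Q^{1+s/2}$, which is less than half of the whole.

\subsection{Heat asymptotics in $L^p$ for optimal initial data}
For $x=\exp(-\sqrt t\,Y)$, define $J_t$ by
\[
t^{\frac{\ell+d}2}\,e^{-\ip\rho{A(x)+A(y)}}\,h_t^\circ(y^{-1}x)=P(y)\,J_t(Y,y).
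\]
Then \eqref{sol} becomes
\begin{equation}\label{V}
V_t(n,Y)=\int_SJ_t(Y,n^{-1}y)\,P(n^{-1}y)\,d\tv_0(y).
\end{equation}

\begin{lemma}\label{J}
Let $t\ge1$ and $x=\exp(-\sqrt t\,Y)$.
\begin{enumerate}
\item[(a)] $0\le J_t(Y,y)\lesssim e^{-|y^{-1}x|^2/8t}$.
\item[(b)] $\sup J_t\le\max g+o(1)$ as $t\to\infty$.
\item[(c)] $J_t(Y,y)\to g(Y)$, uniformly for $Y\in\fa$ and $y$ in a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=(y^{-1}x)^+$. Write $J_t=G_t(H)\,\eta$, where
\[
G_t(H)=t^{\frac{\ell+d}2}e^{\ip\rho H}h_t^\circ(\exp H),\qquad
\eta=\exp\ip\rho{A(x,w_0b_0)-A(y,w_0b_0)-H}.
\]
By \eqref{cocycle} and \eqref{kostant}, $\eta\le1$. By \eqref{Phi} and \eqref{heat},
\[
G_t(H)\lesssim e^{-|H|^2/6t}\prod_{\alpha\in\Sigma_r^+}\frac{1+\ip\alpha H}{\sqrt t}.
\]
This proves (a). It also shows that, for large $t$, $G_t(H)$ is small when $H/\sqrt t$ is large or close to a wall. Elsewhere Lemma~\ref{Psi} applies. Hence $G_t(H)-g(H/\sqrt t)\to0$ uniformly on $\cha$, which proves (b).

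Now let $y$ be bounded, and let $Y^+$ be the point of $W.Y$ in $\cha$. Then $H=-\sqrt t\,w_0Y^++O(1)$, so $G_t(H)=g(Y^+)+o(1)$ uniformly in $Y$. Since $g(Y)\le g(Y^+)$, it suffices to prove (c) when $Y^+$ stays in a compact subset of $\fa^+$. If $Y=Y^+$, then $x$ has polar direction $w_0b_0$, and Lemma~\ref{cartan} gives $\eta\to1$. Otherwise $\eta\lesssim e^{-\sqrt t\ip\rho{Y^+-Y}}\to0$ and $g(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Since $|y^{-1}x|\ge|A(y)+\sqrt t\,Y|$, Lemma~\ref{J}(a) bounds $\|J_t(\cdot,y)\|_{L^p(\fa)}$ uniformly in $t$ and $y$. Minkowski's inequality in \eqref{V} gives
\begin{equation}\label{dom}
\|V_t(n,\cdot)\|_{L^p(\fa)}\lesssim F[|\tv_0|](n)
\end{equation}
and
\[
\|V_t(n,\cdot)-F(n)g\|_{L^p(\fa)}\le\int_S\|J_t(\cdot,n^{-1}y)-g\|_{L^p(\fa)}\,P(n^{-1}y)\,d|\tv_0|(y).
\]
By Lemma~\ref{J}, the norm under the integral is bounded and tends to $0$, uniformly for bounded $n^{-1}y$. For $p<\infty$ we conclude by dominated convergence, first in $y$ and then in $n$. For $p=\infty$ we split the integral at $|n^{-1}y|=R$ and use \eqref{kato}. The Dirac mass at $o$ gives \eqref{normh}.

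Conversely, let $\tv_0\ge0$. Fatou's lemma gives $\liminf V_t\ge F\otimes g$ pointwise, and hence $\liminf\|V_t\|_p\ge\|F\|_p\|g\|_p$. This proves everything except the necessity of \eqref{kato}.

So suppose that $V_t$ converges in $L^\infty$. Then $F$ is essentially bounded, and hence bounded, being lower semicontinuous. By dominated convergence in \eqref{V}, the limit is $F\otimes g$. As both sides are continuous in $Y$, the functions $V_t(\cdot,Y_0)$ tend to $g_0F$ in $L^\infty(N)$, where $g_0=g(Y_0)=\max g$. By Lemma~\ref{J}(a), there is $L$ such that $J_t(Y_0,y)\le g_0/2$ for $|y|>L\sqrt t$. With Lemma~\ref{J}(b) we obtain
\[
V_t(n,Y_0)\le(g_0+o(1))\,F(n)-\frac{g_0}2\int_{|n^{-1}y|>L\sqrt t}P(n^{-1}y)\,d\tv_0(y).
\]
The last integral therefore tends to $0$ in $L^\infty(N)$. It is lower semicontinuous in $n$, so its supremum equals its essential supremum. This is \eqref{kato}.
\end{proof}

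\subsection{Heat asymptotics with the mass function $\tM$}
For a function $f$ on $N$, put
\[
Tf(x)=\int_NP(n^{-1}x)f(n)\,dn,\qquad T_tf=\frac{h_t^\circ}{\varphi_0}\,Tf,\qquad
\Theta(f)=\limsup_{R\to\infty}R^{-d}\int_{|n|\le R}|f|\,dn .
\]
The formula $\varphi_0(y^{-1}x)=\int_Be_{0,b}(x)e_{0,b}(y)\,db$ and \eqref{P1} give
\begin{equation}\label{TF}
\tM\thh_t=T_tF,\qquad\thh_t=T_tQ .
\end{equation}

\begin{lemma}\label{T}
Let $f\ge0$.
\begin{enumerate}
\item[(a)] $\limsup_{t\to\infty}\|T_tf\|_1\asymp\Theta(f)$, where both sides may be infinite.
\item[(b)] If $\Theta(f)<\infty$, then $\limsup_{t\to\infty}t^{(\ell+d)/2}\|T_tf\|_\infty\lesssim\|f\|_\infty$.
\item[(c)] If $1<p<\infty$ and $t\ge1$, then $\|T_tf\|_p\lesssim t^{-d/2-\ell/2p'}\|f\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\ge1$ and $S_R=\{x\in S:|x|\le R\}$. If $n'\exp A\in S_R$, then $|A|\le R$ and $|n'|\le2R$. Balls of radius $R$ in $N$ and in $S$ have measure $O(e^{CR})$. Put $P_A(n)=P(n\exp A)$, so that $Tf(\,\cdot\,\exp A)=f*P_A$ on $N$. If $|A|\le R$ and $2\le s'\asymp R$, then \eqref{P1} and \eqref{Q} give
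\begin{equation}\label{PA}
\|P_A\|_{L^s(N)}=e^{-2\ip\rho A/s'}\|Q\|_s\lesssim R^d .
\end{equation}

For $1<p<\infty$, take $s'=2pR$. Apply Young's inequality on $N$, and then H\"older's inequality on $\{|n'|\le2R\}$. The second step costs a factor $e^{CR/s'}\lesssim1$. Integrating in $A$, we obtain
\begin{equation}\label{ballp}
\|Tf\|_{L^p(S_R)}\lesssim R^{d+\ell/p}\|f\|_p .
\end{equation}

Likewise, \eqref{PA} and H\"older's inequality show that the integral of $P_A$ over $\{|n|\le C'R\}$ is $O(R^d)$ for any fixed $C'$. On the other hand, $P(n^{-1}x)\le e^{2|\rho|R}Q(n)$ for $x\in S_R$. Split the integral defining $Tf$ at $|n|=LR$, with $L$ a large constant, and use the decay in \eqref{Q} for $|n|>LR$. This gives
\begin{align}
\|Tf\|_{L^1(S_R)}&\lesssim R^{d+\ell}\int_{|n|\le LR}f\,dn+\int_Nfe^{-c|n|/2}\,dn,\label{ball1}\\
\|Tf\|_{L^\infty(S_R)}&\lesssim R^d\|f\|_\infty+\int_Nfe^{-c|n|/2}\,dn.\label{ballinf}
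\end{align}
The last integral is finite if $\Theta(f)<\infty$. By \eqref{heat},
\[
h_t^\circ/\varphi_0\lesssim t^{-\nu/2}\sum_{j\ge1}e^{-(j-1)^2/8}\,\one_{S_{j\sqrt t}}.
\]
Summing \eqref{ballp}--\eqref{ballinf} over $R=j\sqrt t$ proves all the upper bounds.

For the lower bound in (a), let $|n|\le\sqrt t$. Consider only $x=n(\exp A)n'$ with $|A|,|n'|\le\sqrt t/2$. There $h_t^\circ/\varphi_0\asymp t^{-\nu/2}$ and $P(n^{-1}x)\,d_rx=P(n')\,dA\,dn'$. By \eqref{Qball},
\[
\|T_tf\|_1\gtrsim t^{-\frac\nu2}\,t^{\frac{\ell+d}2}\int_{|n|\le\sqrt t}f\,dn=t^{-\frac d2}\int_{|n|\le\sqrt t}f\,dn .\qedhere
\]
\end{proof}

The next lemma is an averaged form of the boundary convergence of normalized Poisson integrals \cite{Mic}.

\begin{lemma}\label{cont}
Let $\phi\in C(B)$ with $\phi(b_0)=0$, and let $f(n)=Q(n)\,|\phi(nw_0b_0)|$. Then $\Theta(f)=0$. In particular, \eqref{leb} holds for compactly supported data.
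\end{lemma}

\begin{proof}
By \eqref{P1}, $T_tf=\thh_t\,\varphi_0^{-1}\int_B|\phi(b)|\,e_{0,b}\,db$. Also $\PP=\thh_t\,d_rx$. Given $H$, let $k$ and $k'$ be independent elements of $K$ with density $e^{\ip\rho{A(k\exp H)}}/\varphi_0(\exp H)$. Then
\[
\|T_tf\|_1=\E\,|\phi(kk'^{-1}b_0)|.
\]
Now $|kk'^{-1}b_0|\le|kb_0|+|k'b_0|$, which tends to $0$ in probability by Proposition~\ref{angle}. Hence $\|T_tf\|_1\to0$, and Lemma~\ref{T}(a) applies. For the last claim, take $\phi=\hu-M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\tv_0$ be a finite complex measure. Denote by $F^r$ and $M^r$ the potential and the mass of the restriction of $|\tv_0|$ to $\{|y|>r\}$. Then $M^r\to0$ as $r\to\infty$.

(i) By \eqref{const} and \eqref{TF}, \eqref{old2} is equivalent to $\|T_t(F-MQ)\|_1\to0$. Applying Lemma~\ref{cont} to the part of $\tv_0$ in $\{|y|\le r\}$, and using \eqref{Qball}, we get
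\begin{equation}\label{tail}
\Theta(F-MQ)\lesssim\Theta(F^r)+M^r.
\end{equation}
If $|\tv_0|$ satisfies \eqref{leb}, then so does its tail, by Lemma~\ref{cont}. Thus $\Theta(F^r)\lesssim M^r$. Now \eqref{tail} gives $\Theta(F-MQ)=0$, and Lemma~\ref{T}(a) gives \eqref{old2}.

Conversely, let $\tv_0\ge0$ satisfy \eqref{old2}. Its compactly supported part satisfies \eqref{old2} as well, so $\|T_tF^r\|_1\to M^r$. By Lemma~\ref{T}(a), $\Theta(F^r)\lesssim M^r$. Then \eqref{tail} gives \eqref{leb}.

\emph{Sufficiency in} (ii) \emph{and} (iii). Suppose first that $\tv_0$ has compact support. Then $\tM$ is bounded. By \eqref{Phi} and Lemma~\ref{cartan},
\[
\tM(n\exp(-\sqrt t\,Y))\longrightarrow F(n)/Q(n)
\]
locally uniformly on $N\times\fa^+$. By Theorem~\ref{C}, the rescaled kernel $\thh_t$ tends in $L^p$ to $Q\otimes g$, which belongs to $L^p\cap C_0(N\times\fa^+)$. So the rescaled product $\tM\thh_t$ tends in $L^p$ to $F\otimes g$, as does $V_t$. This holds for all $1<p\le\infty$.

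For general data, \eqref{dom} and Lemma~\ref{T}(b),(c), applied to the tail, give
\[
\limsup_{t\to\infty}\Big\{\frac{\|\tv(t)-\tM\thh_t\|_p}{\|\thh_t\|_p}+\|V_t-F\otimes g\|_p\Big\}\lesssim\|F^r\|_p .
\]
For $p<\infty$ the right side tends to $0$ by dominated convergence. For $p=\infty$ it does so by Dini's theorem, since $F^r\in C_0(N)$ decreases to $0$.

\emph{Necessity in} (ii) \emph{and} (iii). For (iii) this is part of Theorem~\ref{C}. In (ii), Theorem~\ref{C} gives \eqref{kato}. Then $V_t\to F\otimes g$ uniformly and $F$ is continuous. By \eqref{old3}, $g_0F$ is the uniform limit of the functions
\[
n\longmapsto t^{\frac{\ell+d}2}(\tM\thh_t)(n\exp(-\sqrt t\,Y_0)).
\]
Each of them lies in $C_0(N)$, by \eqref{heat} and the bound $\tM(x)\varphi_0(x)\le e^{|\rho||x|}\tM(o)$. Hence $F\in C_0(N)$.
\end{proof}

\begin{remark}\label{last}
The two classes of \cite[\S4.4]{APZ} consist of bi-$K$-invariant $u_0$ with $\tv_0\in L^1(S)$, and of $u_0$ with $\int e^{\ip\rho{y^+}}d|u_0|<\infty$. In both cases $b\mapsto\int e_{0,b}\,d|u_0|$ is continuous on $B$. By \eqref{Q} and Lemma~\ref{cont}, all conditions of Theorem~\ref{D} hold.

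On the other hand, place the mass $j^{-2}$ at $\exp(-j^2\rho)$ for each $j\ge1$, or spread it over the unit ball about that point. Then $\tM(o)\gtrsim\sum_jj^{2d-2}=\infty$ by \eqref{Phi}. The equality in \eqref{PA}, which is valid for all $s>1$, shows that $F\notin L^p(N)$ for any $p>1$. So neither \eqref{old2} nor \eqref{old3} extends to all of $L^1(S)$, although \eqref{const} does.
\end{remark}

\end{document}
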